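\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Af}{\mathbb{A}_{\mathrm{fin}}}
\newcommand{\Fz}{\mathbb{F}}
\newcommand{\Qz}{\mathbb{Q}}
\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\ext}{\Lambda^*}

\begin{document}

\title[K-theory for ring C*-algebras of function fields]{A short computation of K-theory for ring C*-algebras of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Li determined the K-theory of the ring C*-algebra of a global function field with one infinite place, after inverting a certain integer. We give a short proof which needs neither Cuntz--Li duality nor explicit unitary generators. The same argument determines the torsion and applies to any number of infinite places. In particular, K-theory detects the inertia degree at infinity without a primeness condition.
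\end{abstract}

\maketitle

\tableofcontents

\setlength{\parindent}{0pt} \setlength{\parskip}{0.3cm}

\section{Introduction}

The K-theory of the ring C*-algebra of $\Fz_q[T]$ was computed by J.~Cuntz and X.~Li in \cite{Cu-Li3}. In \cite{Li}, Li extended this computation to function fields with one infinite place. He found the K-groups up to torsion, and he proved under a primeness condition that the torsion determines the inertia degree at infinity.

The purpose of this paper is to give a simpler proof of both results. We show that the multiplicative group of the field acts on the relevant K-groups by the powers of one scalar. This is checked on two complementary parts of K-theory, using Haar measure on one and evaluation at the origin on the other. The argument loses no torsion and does not depend on the number of infinite places, so we formulate the result in general.

Let $K / \Fz_p(T)$ be a finite separable extension with field of constants $\Fz_q$, and let $R$ be the integral closure of $\Fz_p[T]$ in $K$. A place of $K$ is infinite if it is a pole of $T$. We identify each place $w$ with its normalized valuation and write $f_w$ for the degree of its residue field over $\Fz_q$. Put
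\[
  f = \gcd \{ f_w : w \text{ infinite} \}, \qquad d(a) = \sum_{w \text{ infinite}} f_w \, w(a) \quad (a \in K^\times).
\]
If there is only one infinite place, then $f$ is the inertia degree at infinity of $K / \Fz_q(T)$. As in \cite{Li}, the symbol $Q^k$ stands for $\frac{q^k-1}{q-1}$. The group $K^\times / \Fz_q^\times$ of principal divisors is free abelian of countably infinite rank. Fix any decomposition $K^\times = \Fz_q^\times \times \Gamma$, and let $\Gamma_0 = \Gamma \cap \ker d$.

\begin{theorem}
\label{main}
The ring C*-algebra $\fA[R]$ satisfies
\[
  K_*(\fA[R]) \cong \big( \tilde{K}_0(C^*(\Fz_q^\times)) \otimes \ext(\Gamma) \big) \oplus \big( (\Zz / Q^f \Zz) \otimes \ext(\Gamma_0) \big)
\]
as $\Zz/2\Zz$-graded abelian groups.
\end{theorem}

Here $K_* = K_0 \oplus K_1$, tensor products are over $\Zz$, and exterior algebras are graded by parity. The reduced K-group $\tilde{K}_0(C^*(\Fz_q^\times)) \cong \Zz^{q-2}$ and the group $\Zz / Q^f \Zz$ are placed in degree zero.

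For one infinite place, the first of the following corollaries is Theorem~1.1 of \cite{Li}. The second contains Theorem~1.2 of \cite{Li}, where it is assumed in addition that the inertia degrees are prime to $q-1$.

\begin{corollary}
\label{cor1}
There is an isomorphism of $\Zz/2\Zz$-graded abelian groups
\[
  K_*(\fA[R]) \otimes \Zz[\tfrac{1}{Q^f}] \cong \big( \tilde{K}_0(C^*(\Fz_q^\times)) \otimes \ext(\Gamma) \big) \otimes \Zz[\tfrac{1}{Q^f}].
\]
\end{corollary}

\begin{corollary}
\label{cor2}
Let $K'$ be a second function field with field of constants $\Fz_q$, and define $R'$ and $f'$ as above. Then $K_*(\fA[R]) \cong K_*(\fA[R'])$ if and only if $f = f'$.
\end{corollary}

Section~\ref{pre} collects the background and describes the earlier work. We then build up the $ax+b$-group over $K$ in three stages: translations and $\Fz_q^\times$ in Section~\ref{add}, the group $\Gamma_0$ in Section~\ref{zero}, and one remaining generator in Section~\ref{last}. The corollaries are deduced in Section~\ref{torsion}.

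\section{Preliminaries}
\label{pre}

\subsection{Ring C*-algebras and finite adeles}

By definition, $\fA[R]$ is generated by the operators on $\ell^2(R)$ induced by the injections $r \mapsto ar+b$, for $a, b \in R$ with $a \neq 0$. Let $\Af$ be the ring of finite adeles of $K$, on which $K \rtimes K^\times$ acts by affine transformations. The only fact about $\fA[R]$ that we use is the Morita equivalence
\begin{equation}
\label{morita}
  \fA[R] \sim_M C_0(\Af) \rtimes K \rtimes K^\times
\end{equation}
from Sections~4 and~5 of \cite{Cu-Li1}.

We call a compact open $\Fz_q$-subspace of $\Af$ a \emph{lattice}. The closure $\Rbar$ of $R$ is an example. Let $m$ be the Haar measure on $\Af$ with $m(\Rbar) = 1$. Every lattice $L$ has measure $q^{\ell(L)}$ for some $\ell(L) \in \Zz$. We need the following standard facts (see \cite{Weil}).
\begin{itemize}
\item The lattices cover $\Af$ and form a neighbourhood basis of $0$.
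\item $K$ is dense in $\Af$ (strong approximation).
\item $m(aY) = q^{d(a)} m(Y)$ for $a \in K^\times$ and Borel sets $Y$ (the product formula).
\item $d(K^\times) = f \Zz$ (weak approximation).
\end{itemize}

\subsection{Earlier computations}

The proofs in \cite{Cu-Li3} and \cite{Li} first pass to the infinite adeles by the duality theorem of \cite{Cu-Li2}. They then adjoin a prime element at infinity, construct unitaries generating the resulting $K_1$-group, and use the invariance of these unitaries to compare the remaining crossed products with tori. To recover the inertia degree, \cite{Li} also needs a lemma on the prime divisors of the numbers $Q^k$. We use none of these steps. We stay on $\Af$, and we adjoin the element that changes Haar measure last.

Several of our ideas have earlier sources. Section~\ref{add} is a streamlined form of the AF computations in Section~5 of \cite{Cu-Li3} and Section~4 of \cite{Li}. Expressing the answer as a localized representation ring is familiar from product type actions \cite{Ha-Ro}. Lemma~\ref{origin} is an elementary instance of localization to fixed points \cite{Seg}, and a similar removal of the translations is carried out over the infinite adeles in \cite{Cu-Li2} and \cite{Li-Lu}. The functionals $\varphi_I$ in Section~\ref{zero} are a substitute for the Chern character of Connes \cite{Con}, which Elliott \cite{Ell} used for noncommutative tori. For number fields, a computation without duality was given by Bruce, Kubota and Takeishi \cite{BKT}, by means of groupoid homology, spectral sequences and Raven's Chern character. No result from the papers named in this subsection enters our proof.

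\subsection{Notation and tools}

Write $\mu = \Fz_q^\times$. For a subgroup $H$ of $\Gamma$, put
\[
  A(H) = C_0(\Af) \rtimes K \rtimes (\mu \times H), \qquad A = A(\{1\}).
\]
All the groups involved are amenable, so these algebras sit inside $A(\Gamma)$. Let $v^b$ $(b \in K)$ and $t_a$ $(a \in K^\times)$ be the canonical unitary multipliers, and let $\one_Y$ be the characteristic function of a set $Y$. The automorphism $\alpha_a = \operatorname{Ad} t_a$ preserves every $A(H)$. We use the same symbol for the induced map on K-theory.

A character $\chi \in \hmu$ acts on any crossed product by $\mu \times H$: it fixes the coefficient algebra and multiplies $t_{ah}$ by $\chi(a)$, for $a \in \mu$ and $h \in H$. This dual action makes the K-groups into modules over the group ring $\cR = \Zz[\hmu]$. For instance, $K_0(C^*(\mu))$ is free over $\cR$ on the class of $p_1 = \frac{1}{q-1} \sum_{a \in \mu} t_a$. Set
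\[
  \rho = \sum_{\chi \in \hmu} \chi, \qquad \lambda = 1 + \rho.
\]
Then $[1] = \rho [p_1]$ in $K_0(C^*(\mu))$. From $\rho^2 = (q-1)\rho$ we get
\begin{equation}
\label{lambda}
  \lambda^k = 1 + Q^k \rho \quad (k \geq 0), \qquad \lambda (q - \rho) = q.
\end{equation}
So $\lambda$ is invertible in $\Qz[\hmu]$, and we define
\[
  M = \cR[\lambda^{-1}] \subseteq \Qz[\hmu].
\]

The element $e = \rho/(q-1)$ of $\Qz[\hmu]$ is the idempotent that averages over $\hmu$. For an $\cR$-module $N$, let
\[
  N^\sharp = (1-e)(N \otimes \Qz).
\]
The functor $N \mapsto N^\sharp$ is exact, it vanishes on modules with trivial $\hmu$-action, and $\lambda$ acts as the identity on $N^\sharp$. If $N$ is torsion-free as a group, the kernel of the natural map $N \to N^\sharp$ is the subgroup $N^{\hmu}$ of invariant elements.

Finally, for an automorphism $\beta$ of a C*-algebra $B$, we have the exact Pimsner--Voiculescu sequence (\cite{PV}; \cite{Bla}, Theorem~10.2.1)
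\[
  K_*(B) \xrightarrow{1-\beta_*} K_*(B) \xrightarrow{\ i_* \ } K_*(B \rtimes_\beta \Zz) \xrightarrow{\ \partial \ } K_*(B) \xrightarrow{1-\beta_*} K_*(B).
\]
Here $i$ is the inclusion and $\partial$ has odd degree. The sequence is natural for equivariant homomorphisms. Hence all the instances of it below are $\cR$-linear and commute with the maps $\alpha_a$.

\section{Translations and constants}
\label{add}

The result of this section is the following.

\begin{proposition}
\label{AF}
We have $K_1(A) = 0$, and there is an isomorphism of $\cR$-modules $K_0(A) \cong M$ which sends $[\one_L p_1]$ to $\lambda^{\ell(L)}$ for every lattice $L$.
\end{proposition}

\begin{proof}
Consider pairs $(V,L)$, where $V \subseteq K$ is a finite-dimensional $\Fz_q$-subspace and $L$ is a lattice with $V \cap L = 0$. The elements $v^b \one_L v^{-b'}$ with $b, b' \in V$ are matrix units, and $\mu$ permutes them. Thus
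\[
  D_{V,L} = \operatorname{span} \{ v^b \one_L v^{-b'} t_a : b, b' \in V, \ a \in \mu \}
\]
is a finite-dimensional $\hmu$-invariant C*-subalgebra of $A$. It has $\one_L C^*(\mu) \cong C^*(\mu)$ as a full corner. So $K_0(D_{V,L})$ is free over $\cR$ on $[\one_L p_1]$.

Write $(V,L) \leq (V',L')$ if $V \subseteq V'$ and $L' \subseteq L \subseteq V' + L'$. In that case
\begin{equation}
\label{cosets}
  \one_L = \sum_{c \in V' \cap L} v^c \one_{L'} v^{-c},
\end{equation}
so that $D_{V,L} \subseteq D_{V',L'}$.

Given any finite-dimensional $V \subseteq K$ and finitely many lattices $L_i$, choose a lattice $L' \subseteq \bigcap L_i$ with $V \cap L' = 0$. As $K$ is dense, we can enlarge $V$ to a subspace $V' \subseteq K$ with $V' \oplus L' = V + \sum L_i$. This shows that the pairs form a directed set. By \eqref{cosets}, it also shows that every element $\one_{b+L} v^{b-b'} t_a$, with $b, b' \in K$, $a \in \mu$ and $L$ a lattice, lies in some $D_{V',L'}$. These elements span a dense subspace of $A$. Hence $A = \varinjlim D_{V,L}$, and $K_1(A) = 0$.

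Now let $(V,L) \leq (V',L')$ and $k = \ell(L) - \ell(L')$. The group $\mu$ permutes the $q^k - 1$ nonzero cosets of $L'$ in $L$ freely, with $Q^k$ orbits. If $Y$ is one of these cosets, then $s = \sqrt{q-1} \, p_1 \one_Y \in D_{V',L'}$ satisfies
\[
  s^* s = \one_Y, \qquad s s^* = \one_{\mu Y} \, p_1.
\]
Therefore $[\one_{\mu Y} \, p_1] = [\one_Y] = [\one_{L'}] = \rho [\one_{L'} p_1]$ in $K_0(D_{V',L'})$. Summing over the orbits and adding the zero coset gives
\[
  [\one_L p_1] = (1 + Q^k \rho) [\one_{L'} p_1] = \lambda^k [\one_{L'} p_1].
\]
So the injective $\cR$-linear maps $K_0(D_{V,L}) \to M$, $[\one_L p_1] \mapsto \lambda^{\ell(L)}$, are compatible. Their images exhaust $M$, because $\ell(L)$ is not bounded below.
\end{proof}

\section{Adjoining the elements that preserve Haar measure}
\label{zero}

The next proposition is the main step.

\begin{proposition}
\label{scalar}
We have $K_*(A(\Gamma_0)) \cong M \otimes \ext(\Gamma_0)$ as graded $\cR$-modules, and $\alpha_a$ acts on this module as multiplication by $\lambda^{d(a)}$ for every $a \in K^\times$.
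\end{proposition}

Choose a basis $\gamma_1, \gamma_2, \dotsc$ of $\Gamma_0$. For $n \geq 0$, put
\[
  H_n = \langle \gamma_1, \dotsc, \gamma_n \rangle, \qquad N_n = K_*(A(H_n)).
\]
We first determine the action of $\alpha_a$ on $N_n^\sharp$.

\begin{lemma}
\label{origin}
Every $\alpha_a$ acts as the identity on $N_n^\sharp$.
\end{lemma}

\begin{proof}
Evaluation at $0 \in \Af$ and inclusion give $\hmu$-equivariant homomorphisms
\[
  C^*(\mu \times H_n) \xleftarrow{\ \varepsilon \ } C_0(\Af) \rtimes (\mu \times H_n) \xrightarrow{\ \iota \ } A(H_n).
\]
They satisfy $\varepsilon \alpha_a = \varepsilon$ and $\iota \alpha_a = \alpha_a \iota$. So it is enough to show that both induce isomorphisms on $K_*(\cdot)^\sharp$. Since $\sharp$ is exact, the Pimsner--Voiculescu sequence and the five lemma reduce this to the case $n = 0$.

For $n = 0$, the kernel of $\varepsilon$ is $C_0(\Af \setminus \{0\}) \rtimes \mu$. Take lattices $L_1 \supseteq L_2 \supseteq \dotsb$ with intersection $0$, and put $L_0 = \Af$. The nonzero cosets of $L_{j+1}$ in $L_j$, for $j \geq 0$, partition $\Af \setminus \{0\}$, and $\mu$ permutes them freely. Choosing one coset from each orbit, we get an open set $Y$ with $\Af \setminus \{0\} = \bigsqcup_{c \in \mu} cY$. For $\chi \in \hmu$, the unitary multiplier $u = \sum_{c \in \mu} \chi(c) \one_{cY}$ of $\ker \varepsilon$ satisfies $u t_c u^* = \chi(c) t_c$ for all $c \in \mu$. So $\hmu$ acts on $\ker \varepsilon$ by inner automorphisms, and $K_*(\ker \varepsilon)^\sharp = 0$. By the six-term exact sequence, $\varepsilon$ induces an isomorphism on $K_*(\cdot)^\sharp$.

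As $\varepsilon(\one_{\Rbar} \, p_1) = p_1$, it follows that $K_*(C_0(\Af) \rtimes \mu)^\sharp$ is free over the ring $\cR^\sharp$ on $[\one_{\Rbar} \, p_1]$. By Proposition~\ref{AF}, so is $K_*(A)^\sharp \cong M^\sharp = \cR^\sharp$. Hence $\iota$ induces an isomorphism as well.
\end{proof}

What $N_n^\sharp$ misses will be detected by Haar measure. For a finite set $J$ of positive integers, let $A_J = A(\langle \gamma_j : j \in J \rangle)$, and let $E \colon A_J \to C_0(\Af)$ be the canonical conditional expectation. The translations, $\mu$ and $\Gamma_0$ all preserve $m$. Therefore $x \mapsto \int E(x) \, dm$ is a bounded trace on the corner $\one_L A_J \one_L$, for every lattice $L$. Since $A_J$ is the inductive limit of these corners, we obtain a homomorphism
\[
  \varphi \colon K_*(A_J) \to \Rz,
\]
which we define to be zero on $K_1$. It is $\hmu$-invariant, it is compatible with enlarging $J$, and $\varphi \alpha_a = q^{d(a)} \varphi$.

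For $j \in J$, the algebra $A_J$ is the crossed product of $A_{J \setminus \{j\}}$ by $\alpha_{\gamma_j}$. Let $\partial_j \colon K_*(A_J) \to K_*(A_{J \setminus \{j\}})$ be the corresponding boundary map. For a subset $I = \{ j_1 < \dotsb < j_r \}$ of $\{1, \dotsc, n\}$, possibly empty, define
\[
  \varphi_I = \varphi \circ \partial_{j_1} \circ \dotsb \circ \partial_{j_r} \colon N_n \to \Rz.
\]
By naturality of the boundary maps, $\varphi_I$ is $\hmu$-invariant, and
\begin{equation}
\label{scale}
  \varphi_I(\lambda x) = q \, \varphi_I(x), \qquad \varphi_I(\alpha_a x) = q^{d(a)} \varphi_I(x).
\end{equation}
Let $i_* \colon N_{n-1} \to N_n$ be induced by the inclusion. For $I \subseteq \{1, \dotsc, n-1\}$ we have
\begin{equation}
\label{step}
  \varphi_I \circ i_* = \varphi_I, \qquad \varphi_{I \cup \{n\}} = \varphi_I \circ \partial_n,
\end{equation}
the first by naturality and the second by definition.

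\begin{proof}[Proof of Proposition~\ref{scalar}]
We prove the following statements by induction on $n$.
\begin{itemize}
\item[(a$_n$)] $N_n \cong M \otimes \ext(H_n)$ as graded $\cR$-modules.
\item[(b$_n$)] An element of $N_n^{\hmu}$ on which all the $\varphi_I$ vanish is zero.
\item[(c$_n$)] $\alpha_a = \lambda^{d(a)}$ on $N_n$ for all $a \in K^\times$.
\end{itemize}
Statement (a$_0$) is Proposition~\ref{AF}. For (b$_0$), note that $M^{\hmu} \subseteq \Qz \rho$, and that $\rho$ corresponds to $[\one_{\Rbar}]$, on which $\varphi$ takes the value $1$.

Next, (a$_n$) and (b$_n$) imply (c$_n$). By (a$_n$), the group $N_n$ is torsion-free and $\lambda$ acts invertibly on it. Let $x \in N_n$ and $y = \alpha_a x - \lambda^{d(a)} x$. By Lemma~\ref{origin}, the image of $y$ in $N_n^\sharp$ is zero, so $y \in N_n^{\hmu}$. By \eqref{scale}, all the $\varphi_I$ vanish on $y$. Hence $y = 0$ by (b$_n$).

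Now assume the three statements for $n-1$. As $d(\gamma_n) = 0$, the map $\alpha_{\gamma_n}$ is the identity on $N_{n-1}$. The Pimsner--Voiculescu sequence becomes
\[
  0 \longrightarrow N_{n-1} \xrightarrow{\ i_* \ } N_n \xrightarrow{\ \partial_n \ } N_{n-1} \longrightarrow 0.
\]
The element $\lambda$ acts invertibly on the outer terms, hence on the middle one. So this is a sequence of graded $M$-modules, and it splits because $N_{n-1}$ is free over $M$ on a homogeneous basis. Since $\ext(H_n) = \ext(H_{n-1}) \oplus (\ext(H_{n-1}) \wedge \gamma_n)$, we obtain (a$_n$), with an isomorphism extending the one for $n-1$.

To prove (b$_n$), let $x \in N_n^{\hmu}$ be annihilated by all the $\varphi_I$. Then $\partial_n x$ is $\hmu$-invariant, and it is zero by \eqref{step} and (b$_{n-1}$). So $x = i_* y$, and $y$ is $\hmu$-invariant because $i_*$ is injective. Applying \eqref{step} and (b$_{n-1}$) once more gives $y = 0$.

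This completes the induction. The proposition follows by continuity of K-theory, as $A(\Gamma_0) = \varinjlim A(H_n)$.
\end{proof}

\section{Adjoining the last generator}
\label{last}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\tau \in \Gamma$ with $d(\tau) = f$. Then $\Gamma = \Gamma_0 \times \langle \tau \rangle$, and \eqref{morita} gives
\[
  \fA[R] \sim_M A(\Gamma) = A(\Gamma_0) \rtimes_{\alpha_\tau} \Zz.
\]
By Proposition~\ref{scalar} and \eqref{lambda}, the map $1 - \alpha_\tau$ on $M \otimes \ext(\Gamma_0)$ is multiplication by $1 - \lambda^f = -Q^f \rho$. Let $Z$ and $C$ be the kernel and the cokernel of $Q^f \rho$ on $M$. As $\ext(\Gamma_0)$ is free abelian, the Pimsner--Voiculescu sequence yields
\begin{equation}
\label{final}
  0 \longrightarrow C \otimes \ext(\Gamma_0) \longrightarrow K_*(\fA[R]) \xrightarrow{\ \partial \ } Z \otimes \ext(\Gamma_0) \longrightarrow 0,
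\end{equation}
where $\partial$ has odd degree.

Localization is exact, so $Z$ and $C$ arise from the kernel and the cokernel of $Q^f \rho$ on $\cR$ by inverting $\lambda$. But $\lambda^f = 1 + Q^f \rho$ is already the identity on these two modules. We may therefore compute in $\cR$, where multiplication by $Q^f \rho$ sends every character to $Q^f \rho$. Its kernel is the augmentation ideal and its image is $\Zz \, Q^f \rho$. Since $\rho$ and the $q-2$ nontrivial characters form a $\Zz$-basis of $\cR$, we find
\[
  Z \cong \Zz^{q-2}, \qquad C \cong \Zz^{q-2} \oplus \Zz / Q^f \Zz.
\]
In particular the right hand term of \eqref{final} is free abelian, and the sequence splits. The theorem now follows from $\ext(\Gamma) = \ext(\Gamma_0) \oplus (\ext(\Gamma_0) \wedge \tau)$ and $\tilde{K}_0(C^*(\Fz_q^\times)) \cong \Zz^{q-2}$.
\end{proof}

\section{Torsion and the inertia degree}
\label{torsion}

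The first summand in Theorem~\ref{main} is free abelian. So the torsion subgroup of $K_*(\fA[R])$ is isomorphic to $(\Zz / Q^f \Zz) \otimes \ext(\Gamma_0)$, and it has exponent exactly $Q^f$.

\begin{proof}[Proof of Corollary~\ref{cor1}]
Tensoring with $\Zz[\tfrac{1}{Q^f}]$ annihilates the second summand in Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
If the K-groups are isomorphic, their torsion subgroups have the same exponent, that is, $Q^f = Q^{f'}$. As $Q^k$ is strictly increasing in $k$, this gives $f = f'$. Conversely, $\Gamma$ and $\Gamma_0$ are always free abelian of countably infinite rank. So up to isomorphism, the group in Theorem~\ref{main} depends only on $q$ and $f$.
\end{proof}

\begin{remark}
Two difficulties are pointed out in Sections~5 and~6 of \cite{Li}: torsion leads to extension problems, and each further infinite place requires a further prime element. Both are avoided by the order in which we adjoin the generators. All K-groups remain torsion-free until $\tau$ is added. Moreover, $K^\times$ acts on them through $d$, whose image is cyclic for any number of infinite places.
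\end{remark}

\end{document}
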